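# A short proof that almost all Collatz orbits attain almost bounded values

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Tao's theorem that almost all Collatz orbits attain almost bounded values. The integers whose orbits stay above a barrier are shown to be equidistributed modulo 3, and a maximum principle then bounds their density. The Fourier decay needed for equidistribution, the hardest part of Tao's argument, is obtained from the 2-adic valuation of the frequency and Parseval's identity. The proof gives natural density at no extra cost.

## 1. Introduction

Let $\mathrm{Col}(n)=3n+1$ for odd $n$ and $\mathrm{Col}(n)=n/2$ for even $n$. Let $\mathrm{Col}_{\min}(n)$ be the least element of the orbit of a positive integer $n$. We prove the following.

**Theorem 1.** *For every $A>0$, uniformly for $N\ge2$ and $x\ge1$,*
$$\#\{1\le n\le x:\ \mathrm{Col}_{\min}(n)>N\}\ \ll_A\ \frac{x}{(\log N)^{A}}.$$

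This contains the main theorem of Tao [Ta, Theorem 1.3].

**Corollary.** *If $f(n)\to+\infty$, then $\mathrm{Col}_{\min}(n)<f(n)$ on a set of natural density 1, and hence of logarithmic density 1.*

*Proof.* For fixed $N$, all but finitely many exceptions satisfy $\mathrm{Col}_{\min}(n)>N$. So the exceptions have upper density $O(1/\log N)$ for every $N$, and therefore density zero. Partial summation gives logarithmic density zero. ∎

### Previous work

Terras [Te] and Everett [Ev] proved that $\mathrm{Col}_{\min}(n)<n$ for almost all $n$, in natural density. Korec [Ko] obtained the bound $n^\theta$ for $\theta>\log 3/\log 4$, and Inselmann [In] obtained it for all $\theta>0$.

Tao proved the Corollary in logarithmic density, together with a logarithmically weighted form of Theorem 1 for one small exponent $A$ [Ta, Theorem 3.1]. Gonçalves, Greenfeld and Madrid [GGM] extended his proof, including its two-dimensional renewal process, to other maps.

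In 2026 Mazur [Ma] obtained natural density, and Nashida [Na] obtained a power saving in $N$, uniformly in $x$. I cite these two preprints from the account in [PT] and have not seen their proofs. A preprint of Siegel and O'Dwyer [SO] states a generalisation to number rings whose proof avoids Fourier decay. That proof keeps Tao's first-passage framework and adds archimedean analysis and lattice-sum asymptotics. I have not verified it.

### What is new

The contribution is the proof, not the statement of Theorem 1. There are two main simplifications.

1. **Fourier decay (§3).** Lemma 3 and a short induction replace all of [Ta, §7]. There are no black triangles, no renewal process, no stopping times and no local limit estimates.
2. **No first-passage analysis (§5).** The proofs in [Ta], [GGM] and [SO] compare the distributions of first-passage locations from different scales. We need only equidistribution modulo 3 of one set, followed by a maximum principle for its counting function. This replaces [Ta, §§3–5].

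As a result, the step between them (§4) has to mix only one ternary digit. It splits the orbit at a fixed time, and a first-moment bound replaces the stopping-time analysis of [Ta, §6].

Several ideas are Tao's: deriving 3-adic mixing from Fourier decay through Parseval's identity and injectivity of the offsets, gaining cancellation from two neighbouring words, and running an induction with the weight $m^{-A}$. Averaging over a randomised frequency is also used for self-similar measures, for example in [LS]. The even/odd counting recursion in §5, and its link with the class $2 \bmod 3$, appear in [PT, §5]. No result from these papers is used.

We write $e(t)=e^{2\pi it}$. Implied constants depend at most on $A$.

## 2. Parity words

Define $T:\mathbb Z\to\mathbb Z$ by $T(n)=n/2$ for even $n$ and $T(n)=(3n+1)/2$ for odd $n$. For $n\ge1$, the $T$-orbit omits only terms of the Collatz orbit that exceed their predecessors. So the two orbits have the same minimum.

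For a word $w=(w_1,\dots,w_k)\in\{0,1\}^k$, put $S_0=0$ and
$$S_i=w_1+\dots+w_i,\qquad F_k=\sum_{i=1}^k w_i\,3^{S_{i-1}}2^{-i},\qquad Y_k=2^kF_k\in\mathbb Z .$$
The *word of length $k$ of an integer $n$* lists its parities in reverse order: $w_i\equiv T^{k-i}(n)\pmod 2$.

**Lemma 2** (Terras, Everett). *The integers with word $w$ are exactly the solutions of $3^{S_k}n+Y_k\equiv0\pmod{2^k}$. They satisfy*
$$T^k(n)=(3^{S_k}n+Y_k)/2^k .$$
*Thus words correspond bijectively to residue classes modulo $2^k$, and distinct words with the same $S_k$ have distinct $Y_k \bmod 2^k$.*

*Proof.* The formula follows by induction from $T^k(n)=(3^{w_1}T^{k-1}(n)+w_1)/2$. So every integer solves the congruence attached to its own word. Each of the $2^k$ congruences defines one class modulo $2^k$. These classes cover $\mathbb Z$, so they are distinct. ∎

In probabilistic statements, $w_1,w_2,\dots$ are independent fair bits. Since $\mathbb E\,3^{S_{i-1}}=2^{i-1}$, we have
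$$0\le F_k\le 3^{S_k},\qquad \mathbb E F_k=k/4. \tag{1}$$
Cutting a word after $b$ letters gives
$$S_{b+j}=S_b+S_j',\qquad F_{b+j}=F_b+3^{S_b}2^{-b}F_j', \tag{2}$$
where $(S'_j,F'_j)$ is a copy of $(S_j,F_j)$ independent of $(S_b,F_b)$. We also use Hoeffding's inequality [Ho]:
$$\mathbb P(|S_k-k/2|\ge\delta k)\le 2e^{-2\delta^2k}\qquad(\delta>0). \tag{3}$$

## 3. Fourier decay

For a character $\chi$ of the additive group $\mathbb Z[\frac12]$, put
$$\phi_k(\chi,s)=\mathbb E\big[\chi(F_k)\,1_{S_k=s}\big],\qquad \Phi_k(\chi)=\sum_s|\phi_k(\chi,s)|\le1 .$$
Write $\chi_{b,s}(x)=\chi(3^s2^{-b}x)$. By (2),
$$\phi_{b+j}(\chi,t)=\sum_s\phi_b(\chi,s)\,\phi_j(\chi_{b,s},t-s). \tag{4}$$

We say that $\chi$ has *level* $m\ge1$ if
$$\chi(x)=e\big(a\,(x \bmod 3^m)/3^m\big)\qquad\text{with }3\nmid a,$$
where $\frac12$ is reduced to the inverse of $2$ modulo $3^m$. In that case $\chi_{b,s}$ has level $m-s$ for $0\le s<m$.

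Choose $a$ with $|a|<3^m/2$, and let $v=v(\chi)$ be the exponent of $2$ in $a$. Since $2^v<3^m$, we have $v<1.6m$.

The next lemma is the key step. If $v$ is small, a short block of letters gives some cancellation. If $v$ is large, a block of length about $v$ gives as much cancellation as we like.

**Lemma 3.** *Let $\chi$ have level $m$, and let $v=v(\chi)$.*

*(i) We have $\Phi_{v+2}(\chi)\le1-2^{-v-5}$.*

*(ii) For each $\varepsilon>0$ there are integers $l,V\ge3$, depending only on $\varepsilon$, such that $\Phi_{v+l}(\chi)\le\varepsilon$ whenever $v\ge V$.*

*Proof.* Put $\theta=a/3^m$, so that $|\theta|<\frac12$. Given $l\ge1$, choose an integer $u$ with $2^{-v}a+3^mu\equiv0\pmod{2^l}$. It is odd, because $2^{-v}a$ is odd. The integer $(2^{-v}a+3^mu)/2^l$ is congruent to $a2^{-v-l}$ modulo $3^m$. Hence
$$\chi(2^{-v}x)=e(ux)\,e(2^{-v}\theta x) \tag{5}$$
for $x=2^{-l}$, and therefore for all $x\in2^{-l}\mathbb Z$.

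(i) Take $l=2$ and $z=\chi(2^{-v-2})$. By (5), $z=e(\pm\frac14+\tau)$ with $|\tau|<\frac18$. So
$$|z^2+z|\le2\cos(\pi/8)<2-\tfrac18 .$$
The words $0\dots010$ and $0\dots001$ of length $v+2$ both have $S_{v+2}=1$, and on them $\chi(F_{v+2})$ equals $z^2$ and $z$. Each has probability $2^{-v-2}$. Bounding the contribution of all other words trivially proves (i).

(ii) Let $l\ge3$. For $h\in\mathbb Z$, let $\psi_h(x)=e(hx)$. By Lemma 2, each probability $\mathbb P(S_l=t,\ Y_l\equiv y \bmod 2^l)$ is $0$ or $2^{-l}$. So Parseval's identity gives
$$\sum_{h\bmod 2^l}|\phi_l(\psi_h,t)|^2=\mathbb P(S_l=t).$$
By Cauchy–Schwarz in $t\in\{0,\dots,l\}$,
$$\sum_{h\bmod2^l}\Phi_l(\psi_h)^2\le l+1. \tag{6}$$

Next apply (5) with $x=3^sF_l$. For $s\le0.6v$, using (1) and $3^{0.6}/2<0.97$, we get
$$\Phi_l(\chi_{v,s})\le\Phi_l(\psi_{3^su})+\pi\,3^s2^{-v}\,\mathbb EF_l\le\Phi_l(\psi_{3^su})+l\,(0.97)^v .$$
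Therefore, by (4),
$$\Phi_{v+l}(\chi)\le\sum_s\mathbb P(S_v=s)\,\Phi_l(\chi_{v,s})\le\mathbb E\,\Phi_l(\psi_{3^{S_v}u})+l\,(0.97)^v+\mathbb P(S_v>0.6v). \tag{7}$$

The order of $3$ modulo $2^l$ is $Q=2^{l-2}$. As $v\to\infty$, the law of $S_v \bmod Q$ tends to the uniform law, because $|\mathbb E\,e(jS_v/Q)|=|\cos(\pi j/Q)|^v$. So, once $v$ is large in terms of $l$ alone, $3^{S_v}u$ takes each value modulo $2^l$ with probability at most $2/Q=2^{3-l}$. By Cauchy–Schwarz and (6),
$$\mathbb E\,\Phi_l(\psi_{3^{S_v}u})\le\big(2^{3-l}(l+1)\big)^{1/2}.$$
Fix $l$ so that this is at most $\varepsilon/2$. The last two terms of (7) tend to $0$ as $v\to\infty$, which proves (ii). ∎

**Proposition 4.** *For each $A>0$ there is $K$ such that, for all $k\ge0$, $m\ge1$ and all $\chi$ of level $m$,*
$$|\phi_k(\chi,m-1)|\le Km^{-A}.$$

*Proof.* Take $l,V$ from Lemma 3 with $\varepsilon=\frac12 10^{-A}$, and put $\eta=2^{-V-6}$. Using (3), choose $m_0>10(l+V)$ such that all $m\ge m_0$ satisfy
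$$\mathbb P\big(S_{\lfloor1.7m\rfloor}>0.9m\big)\le\eta m^{-A},\qquad (1-2\eta)(m-V-2)^{-A}\le(1-\eta)m^{-A}.$$
Put $K=m_0^A$. We use strong induction on $k$, for all $m$ and $\chi$ at once. The claim is trivial for $m\le m_0$, so let $m>m_0$.

Let $v=v(\chi)$. Set $b=v+2$ if $v<V$, and $b=v+l$ otherwise. Then $2\le b\le1.7m$, so
$$\mathbb P(S_b>0.9m)\le\eta m^{-A}.$$
If $k<b$, then $S_k=m-1$ forces $S_b>0.9m$, and we are done.

If $k\ge b$, apply (4) with $j=k-b<k$ and $t=m-1$. For $s\le0.9m$ the character $\chi_{b,s}$ has level $m-s$, so the induction hypothesis gives
$$|\phi_k(\chi,m-1)|\le\eta m^{-A}+K\sum_{s\le0.9m}|\phi_b(\chi,s)|\,(m-s)^{-A}.$$

- If $v<V$, only $s\le b\le V+2$ contribute. By Lemma 3(i), the sum is at most $(1-2\eta)(m-V-2)^{-A}$.
- If $v\ge V$, then by Lemma 3(ii) the sum is at most $\varepsilon(m/10)^{-A}=\frac12m^{-A}$.

In both cases the sum is at most $(1-\eta)m^{-A}$. Since $K\ge1$, the induction closes. ∎

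*Remark (not needed below).* Tao's decay estimate [Ta, Proposition 1.17] follows at once. His Syracuse variable is $F_\tau \bmod 3^m$, where $\tau$ is the position of the $m$-th letter $1$. Splitting according to the value of $\tau$ gives $|\mathbb E\chi(F_\tau)|\le\sum_{k<3m}|\phi_k(\chi,m-1)|+\mathbb P(S_{3m}<m)$.

## 4. Matching residue classes modulo 3

For $y\in\mathbb Z/3^{s+1}\mathbb Z$, let
$$p_{k,s}(y)=\mathbb P\big(S_k=s,\ Y_k\equiv y \bmod 3^{s+1}\big).$$

**Lemma 5.** *For all $A>0$ and $k\ge1$,*
$$\sum_s\ \sum_{y\bmod3^{s+1}}|p_{k,s}(y)-p_{k,s}(y-3^s)|\ll k^{-A}.$$

*Proof.* We may assume that $k$ is large. Put $b=\lfloor0.9k\rfloor$, $j=k-b$ and $R=k^{A+1}$. By (2),
$$Y_k=2^jY_b+3^{S_b}Y_j',\qquad\text{where } Y_j'=2^jF_j'.$$
Discard the events $F_b>R$, $S_k>0.55k$ and $S_j'<0.04k$. By (1), Markov's inequality and (3), their total probability is $O(k^{-A})$. Discarding them changes the sum by at most twice that amount.

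Now fix values $S_b=r$ and $S_j'=t$ with $s=r+t\le0.55k$ and $t\ge0.04k$. Put $q=3^{s+1}$. Since $3^{0.55}<2^{0.9}$ and $k$ is large, $q\le2^b$. By independence, the pair $(r,t)$ contributes to $p_{k,s}$ the convolution $\alpha*\beta$ on $\mathbb Z/q\mathbb Z$, where
$$\alpha(y)=\mathbb P(S_b=r,\ F_b\le R,\ 2^jY_b\equiv y),\qquad\beta(y)=\mathbb P(S_j'=t,\ 3^rY_j'\equiv y).$$

By Lemma 2, the words counted by $\alpha(y)$ give distinct integers $Y_b\in[0,2^bR]$, all in one class modulo $q$. Hence
$$\alpha(y)\le2^{-b}(2^bR/q+1)\le2R/q .$$
With $\hat\alpha(a)=\sum_y\alpha(y)e(ay/q)$, Parseval's identity gives $\sum_a|\hat\alpha(a)|^2=q\sum_y\alpha(y)^2\le2R$.

If $3\nmid a$, then $\hat\beta(a)=\phi_j(\chi,t)$, where $\chi$ is the character of level $t+1$ with numerator $2^ja$. Proposition 4, with exponent $2A+3$, gives $|\hat\beta(a)|\ll k^{-2A-3}$.

Let $g(y)=\alpha*\beta(y)-\alpha*\beta(y-3^s)$. Then $\hat g(a)=(1-e(a/3))\hat\alpha(a)\hat\beta(a)$, which vanishes when $3\mid a$. By Cauchy–Schwarz and Parseval,
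$$\sum_y|g(y)|\le\Big(\sum_a|\hat g(a)|^2\Big)^{1/2}\ll R^{1/2}k^{-2A-3}\le k^{-A-2}.$$
Summing over the $O(k^2)$ pairs $(r,t)$ proves the lemma. ∎

The orbits of $8j+4$ and $8j+5$ merge after three steps. Lemma 5 gives almost every integer a partner of this kind.

**Proposition 6.** *Let $A>0$ and $k\ge1$. There is a set $G\subset\mathbb Z$, made up of all but $O(2^kk^{-A})$ residue classes modulo $2^k$, and an injection $n\mapsto n^*$ from $G$ to $\mathbb Z$, such that*
$$T^k(n^*)=T^k(n),\qquad n^*\equiv n+1\pmod3,\qquad|n^*-n|\le2^k .$$

*Proof.* Let $W(s,y)$ be the set of the $2^kp_{k,s}(y)$ words with $S_k=s$ and $Y_k\equiv y\pmod{3^{s+1}}$. For each $(s,y)$, map as many words of $W(s,y)$ as possible injectively into $W(s,y-3^s)$. By Lemma 5, this defines an injection $w\mapsto w^*$ on all but $O(2^kk^{-A})$ words. Let $G$ be the set of integers whose word lies in its domain.

For $n\in G$ with word $w\in W(s,y)$, put
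$$n^*=n+\frac{Y_k(w)-Y_k(w^*)}{3^s}.$$
The fraction is an integer congruent to $1$ modulo $3$. By (1), its absolute value is at most $2^k$. Also
$$3^sn^*+Y_k(w^*)=3^sn+Y_k(w)=2^kT^k(n).$$
By Lemma 2, $n^*$ has word $w^*$ and $T^k(n^*)=T^k(n)$. Finally, $n^*$ determines $w^*$, hence $w$, hence $n$. ∎

## 5. Proof of Theorem 1

We may assume that $N$ exceeds a large absolute constant. Let
$$B=\{n\ge1:\ T^i(n)>N\text{ for all }i\ge0\}.$$
Let $B(x)$ count the elements of $B$ up to $x$, and let $B_\rho(x)$ count those congruent to $\rho$ modulo $3$. Put $D(x)=B(x)/x\in[0,1]$ and $x_0=N^{1.1}$. We must show that $D(x)\ll(\log N)^{-A}$.

**Step 1: the range $x\le x_0$.** If $x\le N$, then $D(x)=0$. Otherwise choose $k$ with $2^{k-1}\le x<2^k$. If the word of $n\le x$ has $S_k\le0.55k$, then Lemma 2 and (1) give
$$T^k(n)\le2\cdot3^{0.55k}\le2(2x)^{0.9}\le4N^{0.99}\le N,$$
so $n\notin B$. Distinct integers in $[1,x]$ have distinct words, so $B(x)\le2^k\,\mathbb P(S_k>0.55k)$. Since $k>\log_2N$, (3) gives
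$$D(x)\ll(\log N)^{-A}\qquad(x\le x_0). \tag{8}$$

**Step 2: equidistribution modulo 3.** Let $x\ge x_0$. Apply Proposition 6 with exponent $A+1$ and $k=\lfloor\frac1{20}\log_2x\rfloor$. Note that $2^kN\le x^{0.96}$.

Suppose that $n\in B\cap G$ and $2^k(N+1)<n\le x-2^k$. Then $2^kN<n^*\le x$, so $T^i(n^*)\ge2^{-i}n^*>N$ for $0\le i\le k$. From time $k$ on, the orbit of $n^*$ is that of $n$. Hence $n^*\in B$.

Since $n\mapsto n^*$ is injective, for every $\rho \bmod 3$ we obtain
$$B_\rho(x)\le B_{\rho+1}(x)+O\big(2^kN+xk^{-A-1}\big).$$
Using this for $\rho=2$ and $\rho=0$ gives
$$B_2(x)\le\tfrac13B(x)+O\big(x(\log x)^{-A-1}\big)\qquad(x\ge x_0). \tag{9}$$

**Step 3: a mean value inequality.** We have $T(B)\subset B$. The map $T$ is injective on the even integers, and it maps the odd integers injectively into the class $2 \bmod 3$. Therefore
$$B(x)\le B(x/2)+B_2(3x/2)+1 .$$
Divide by $x$ and apply (9). For some constant $C$ depending only on $A$,
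$$D(x)\le\tfrac12D(x/2)+\tfrac12D(3x/2)+C(\log x)^{-A-1}\qquad(x\ge x_0). \tag{10}$$

**Step 4: the maximum principle.** The mean of $\log(x/2)$ and $\log(3x/2)$ is $\log x-\gamma$, where $\gamma=\frac12\log\frac43>0$. The convex function $t^{-A}$ lies above its tangent at $t=\log x$. So for $x\ge x_0$,
$$\tfrac12\big(\log\tfrac x2\big)^{-A}+\tfrac12\big(\log\tfrac{3x}2\big)^{-A}\ge(\log x)^{-A}+A\gamma(\log x)^{-A-1}. \tag{11}$$
Fix $\delta>0$ and define
$$H(x)=D(x)+\frac{C}{A\gamma}(\log x)^{-A}-\delta\log x,\qquad M=\sup_{x\ge x_0/2}H(x)<\infty .$$
By (10) and (11), every $x\ge x_0$ satisfies
$$H(x)\le\tfrac12H(x/2)+\tfrac12H(3x/2)-\delta\gamma\le M-\delta\gamma .$$
So $M$ is the supremum of $H$ over $[x_0/2,x_0]$. Since $x_0/2\ge N$, (8) gives $M\le C'(\log N)^{-A}$, with $C'$ depending only on $A$. Hence
$$D(x)\le C'(\log N)^{-A}+\delta\log x\qquad(x\ge x_0).$$
Let $\delta\to0$. Together with (8), this proves Theorem 1. ∎
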